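\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Ch}{\check{C}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\tri}{\blacktriangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
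\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Universality of the virtually Cohen--Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sheaf on a smooth projective toric variety is virtually Cohen--Macaulay if it has a resolution by sums of line bundles whose length is its codimension. A basic problem is to characterize the Stanley--Reisner rings with this property, as Reisner did for the usual Cohen--Macaulay property.

We show that on a product of three projective spaces the problem is universal. From any system of polynomial equations with integer coefficients we construct, in polynomial time, a Stanley--Reisner threefold that is virtually Cohen--Macaulay over exactly those fields in which the system has a solution. The property is therefore NP-hard over every field, and it can change under field extension. It also fails to pass to connected components. In contrast, on every smooth projective toric variety a single Tor module detects the property up to direct summands. For Stanley--Reisner schemes of dimension $d\ne n_1,n_2$ in $\PP^{n_1}\times\PP^{n_2}$, we prove that this linear criterion is exact.
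\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth projective toric variety over a field $k$, with Cox ring $S$. Minimal free resolutions over $S$ are often much longer than the geometry of $X$ requires. For this reason Berkesch, Erman, and Smith \cite{BES} introduced \emph{virtual resolutions}, which need only be exact after sheafification. Every coherent sheaf is now known to have one of length at most $\dim X$ \cite{HHL}; see also \cite{FH,BE}. The length is always at least the codimension. The sheaves attaining this lower bound are the \emph{virtually Cohen--Macaulay} sheaves studied by Berkesch, Klein, Loper, and Yang \cite{BKLY}, and they are much less well understood.

The natural test case is that of Stanley--Reisner schemes in a product of projective spaces. These are virtually Cohen--Macaulay when they have dimension zero \cite{KLMXY} or pure dimension one \cite{BKLY}. Van Tuyl and Yang \cite{VY} give a sufficient condition in every dimension, and they single out the characterization of virtually Cohen--Macaulay squarefree monomial ideals as an open question. The model is Reisner's criterion \cite{Rei}, which expresses the usual Cohen--Macaulay property as the vanishing of certain homology groups.

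Our main result is that, with three or more factors, no criterion of this kind exists: finding a short virtual resolution is as hard as solving arbitrary polynomial equations. This is a universality theorem in the spirit of Mn\"ev \cite{Mne} and Vakil \cite{Vak}. With two factors, on the other hand, we give a necessary and sufficient linear criterion, apart from a borderline case.

The difference has a topological source. With three factors, the irrelevant faces form a complex homotopy equivalent to a circle. A short virtual resolution splits a certain long exact sequence in cohomology, and the splitting must be compatible with the class of this circle. That is a quadratic condition on the splitting, and we show that arbitrary equations can be encoded in it. To construct resolutions, we extend two devices from \cite{KLMXY,BKLY}, namely adding irrelevant faces and taking mapping cones with irrelevant complexes. We also use Yanagawa's squarefree modules \cite{Yan} and the expansion functor of Bayati and Herzog \cite{BH}.

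\section{Background and Statements of Main Results}\label{sec:background}

The field $k$ is arbitrary, and complexes of modules are indexed cohomologically. A \emph{virtual resolution} of length at most $\ell$ of a coherent sheaf $\cF$ is a complex of finitely generated $\operatorname{Pic}(X)$-graded free $S$-modules, in degrees $-\ell,\dots,0$, whose sheafification resolves $\cF$. A nonzero sheaf $\cF$ is \emph{virtually Cohen--Macaulay} if it has one of length $\codim\cF$. Such a sheaf is Cohen--Macaulay of pure dimension.

Suppose that $X=\PP^{n_1}\times\dots\times\PP^{n_r}$. Write $S=k[x_v\mid v\in V]$ and $N=|V|$, and say that $v$ has \emph{color} $i$ if $x_v$ belongs to the $i$th factor. A subset of $V$ is \emph{relevant} if it uses every color. For a simplicial complex $\Delta$ on $V$, let $\Delta^\irr$ be its subcomplex of irrelevant faces, let $k[\Delta]=S/I_\Delta$, and let $Y_\Delta\subseteq X$ be the corresponding subscheme. Elements of $V$ need not be vertices of $\Delta$. We call $\Delta$ \emph{virtually Cohen--Macaulay over $k$} if $\cO_{Y_\Delta}$ is.

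Our main result is proved in Sections~\ref{sec:construction}--\ref{sec:necessity}.

\begin{thmA}
Given $f_1,\dots,f_e\in\ZZ[\xi_1,\dots,\xi_l]$, one can construct in polynomial time an integer $n$ and a pure $5$-dimensional simplicial complex $\Delta$ on the variables of $\PP^n\times\PP^n\times\PP^n$ such that, for every field $k$:
\begin{enumerate}
\item $Y_\Delta$ is Cohen--Macaulay of pure dimension $3$;
\item $\Delta$ is virtually Cohen--Macaulay over $k$ if and only if $f_1,\dots,f_e$ have a common zero in $k^l$.
\end{enumerate}
\end{thmA}

Each of the following consequences, proved in Section~\ref{sec:consequences}, contrasts with the behavior of the usual Cohen--Macaulay property.

\begin{corB}
Consider $5$-dimensional complexes on products of three projective spaces.
\begin{enumerate}
\item Over every fixed field, deciding the virtually Cohen--Macaulay property is NP-hard. Over $\mathbb Q$, Hilbert's tenth problem for $\mathbb Q$ reduces to it.
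\item Some complex is virtually Cohen--Macaulay over $\mathbb C$ but not over $\mathbb R$. For every finite set of primes, some complex is virtually Cohen--Macaulay in exactly those characteristics.
\item There is a disjoint union $\Delta\sqcup\Delta'$ that is virtually Cohen--Macaulay over every field, although $\Delta$ is virtually Cohen--Macaulay over no field.
\end{enumerate}
\end{corB}

By (3), the property cannot be characterized by the vanishing of additive functors of the sheaf, even over an algebraically closed field.

We turn to positive results. Let $\cF$ be a Cohen--Macaulay sheaf of pure codimension $c$ on any smooth projective toric variety. Put $\cF^\dagger=\mathcal{E}xt^c(\cF,\cO_X)$ and $\Gamma_*\cF=\bigoplus_{b\in\operatorname{Pic}X}H^0(\cF(b))$. Since $\mathcal{T}or_c(\cF^\dagger,\cF)\cong\mathcal{H}om(\cF,\cF)$, sheafification gives a linear map
\[
\Phi_\cF\colon\Tor^S_c(\Gamma_*\cF^\dagger,\Gamma_*\cF)_0\longrightarrow\End(\cF).
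\]
The next statement combines Proposition~\ref{prop:tor} and Theorem~\ref{thm:two}.

\begin{thmC}
The sheaf $\cF$ is a direct summand of a sheaf with a virtual resolution of length at most $c$ if and only if the identity lies in the image of $\Phi_\cF$. If $X=\PP^{n_1}\times\PP^{n_2}$ and $\cF=\cO_{Y_\Delta}$ has dimension $d\neq n_1,n_2$, this holds if and only if $\Delta$ is virtually Cohen--Macaulay. In that case the property depends only on the characteristic of $k$, and for fixed $d$ it is decidable in polynomial time.
\end{thmC}

\subsection*{Squarefree modules}
We recall what we need from \cite[\S\S2--3]{Yan}. We call the $\ZZ^V$-grading the \emph{fine} grading and identify subsets of $V$ with $0/1$ vectors. A squarefree $S$-module $E$ is equivalent to a functor $\sigma\mapsto E_\sigma$ from subsets of $V$ to finite-dimensional vector spaces. The indecomposable projectives are the modules $S(-\sigma)$. The functor $\bD=\mathbf R\Hom_S(-,S(-V)[N])$ is a duality on the bounded derived category of squarefree modules. Put $k[\tau]=S/\langle x_v\mid v\notin\tau\rangle$. Then $\bD k[\tau]=k[\tau](-\tau)[|\tau|]$, and $\bD E$ is represented by the complex with $\bigoplus_{|\tau|=i}E_\tau^*\otimes k[\tau]$ in degree $-i$ and the simplicial differential.

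For a bounded complex $K$ of squarefree modules, let $H^i_\sigma(K)$ be the cohomology of the total complex
\begin{equation}\label{eq:local}
\bigoplus_{\tau\supseteq\sigma}K_\tau[-|\tau|].
\end{equation}
It is dual to $H^{-i}(\bD K)_\sigma$, and $H^i_\varnothing(K)=\Hom(k[-i],K)$ by the Koszul complex. We write $\depth K\ge D$ if $H^i_\sigma(K)=0$ for all $\sigma$ and all $i<D$. Dualizing a minimal free resolution shows that
\begin{equation}\label{eq:AB}
\depth K\ge D\text{ and }H^{>0}(K)=0\quad\Longrightarrow\quad K\text{ has a free resolution in degrees }D-N,\dots,0.
\end{equation}
If $K_\sigma$ is exact for all relevant $\sigma$, then $K$ sheafifies to an exact complex.

For any finely graded module $E$, let $E(\sigma)$ be the fine degree zero part of the localization $E_{x^\sigma}$. This construction is exact, it returns $E_\sigma$ when $E$ is squarefree, and it takes finitely generated free modules to projective squarefree modules.

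\section{Stanley--Reisner rings from polynomial equations}\label{sec:construction}

This section constructs the complexes of Theorem~A. Until Section~\ref{sec:two} there are three colors.

\begin{definition}
A \emph{bilinear problem} consists of lattices $M=\ZZ^p$ and $M'=\ZZ^q$, a functional $a$ on $M'$, and a finite family of pairs $(m_z,\nu_z)\in M^*\times M'$ indexed by $z\in Z$. The entries of $a$ and of each $m_z$ have absolute value at most $2$, and each $\nu_z$ is a nonzero $0/1$ vector. A \emph{solution} over $k$ is a linear map $t\colon M'_k\to M_k$ and a functional $y\in M_k^*$ such that
\[
m_z(t\nu_z)=0\ \text{ for all }z\in Z,\qquad y\circ t=a .
\]
\end{definition}

\begin{theorem}\label{thm:main}
From a bilinear problem one can construct, in polynomial time, a pure $5$-dimensional $3$-colored complex $\Delta$ with the following property. Over any field, and on any product of three projective spaces whose variables include its vertices, $Y_\Delta$ is Cohen--Macaulay of pure dimension $3$, and $\Delta$ is virtually Cohen--Macaulay if and only if the problem has a solution.
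\end{theorem}

Theorem~A follows from this and the next lemma.

\begin{lemma}
A system of integer polynomial equations can be converted in polynomial time into a bilinear problem that is solvable over the same fields.
\end{lemma}
\begin{proof}
After introducing unknowns for intermediate results, we may assume that each equation is $\xi_i=1$, $\xi_i+\xi_j=\xi_g$, or $\xi_i\xi_j=\xi_g$. Take unknowns $y_0,\dots,y_l,h_0,\dots,h_l$ with $y_0h_0=1$ and $y_0h_i-y_ih_0=0$, and set $\xi_i=y_0h_i$. The three kinds of equation become
\[
y_0(h_i-h_0)=0,\qquad y_0(h_i+h_j-h_g)=0,\qquad y_ih_j-y_0h_g=0 .
\]
The whole system now reads $(y_0,\dots,y_l)R(h)=(1,0,\dots,0)$ for a matrix $R(h)$ of linear forms.

Consider the space of block diagonal matrices $t=R(h)\oplus\operatorname{diag}(h_0,\dots,h_l)$. Write $e_\alpha,\epsilon_i$ and $e'_\beta,\epsilon'_i$ for the corresponding bases of the target $M$ and source $M'$. This space is cut out by conditions $m(t\nu)=0$ of the allowed kind. Indeed, the vanishing of an entry is such a condition. Once the zero entries are imposed, a relation $R_{\alpha\beta}=\sum c_ih_i$ is the condition given by $m=e_\alpha^*-\sum c_i\epsilon_i^*$ and $\nu=e'_\beta+\sum\epsilon'_i$. Let $a$ be the first coordinate on $M'$. A solution of the system gives a solution $(t,y)$ with $y(\epsilon_i)=0$, and any solution $(t,y)$ restricts to a solution of the system.
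\end{proof}

We build $\Delta$ in three stages, $G_0\subseteq G$ and then an expansion of $G$.

\subsection{The complex $G_0$}
Let $\tri$ be the triangle with vertices $1,2,3$. For a complex $A$ with ordered vertices, give $A\times\tri$ the usual staircase triangulation, and give $(v,i)$ the color $i$. Its irrelevant part is $A\times\partial\tri$. Products of chains are shuffle products, with $\partial\tri=[12]+[23]-[13]$. We use the same symbol for an oriented sphere and its fundamental cycle.

We will attach cells along integral cycles $\beta$ in bouquets of boundaries of triangles or of tetrahedra. To do so, choose a simplicial map from a sphere onto a subcomplex of the bouquet that sends the fundamental cycle to $\beta$, and attach its simplicial mapping cone. This needs a number of faces linear in the sum of the absolute values of the coefficients of $\beta$. It provides a chain with boundary $\beta$.

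\smallskip
\emph{The complex $\Pi$.} Take a bouquet of triangle boundaries $\Pi_z$, one for each $z\in Z$, and add the cones $z*\Pi_z$. For each basis vector $\mu$ of $M$, attach a $2$-cell $e_\mu$ along $\sum_z m_z(\mu)\Pi_z$. The resulting complex $\Pi$ has reduced homology $M$, concentrated in degree $2$ and represented by the cycles
\[
\hat\mu=\sum_z m_z(\mu)\,z*\Pi_z-e_\mu .
\]

\emph{The complex $T$.} Let $L$ be the boundary of a triangle and $b*L$ a cone. Start with
\[
(L\times\tri)\cup\big((b*L)\times\partial\tri\big),
\]
and replace the subcomplex $(b*L)\times[13]$ by a copy in which $(b,1)$ is renamed as a new vertex $o$ of color $1$. The result is contractible, because up to homotopy a disc has been attached along $L$. Its faces of color $1$ form a $2$-sphere $\Sigma$, the suspension of $L$ with poles $(b,1)$ and $o$. The modified chain $(b*L)\times\partial\tri$ has boundary $L\times\partial\tri\pm\Sigma$.

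Now attach $(\Sigma\times\partial\tri)\cup(\{o\}\times\tri)$ along $\Sigma\times\{1\}=\Sigma$, using new vertices of colors $2$ and $3$. The reduced homology becomes $\ZZ$, generated by the $3$-cycle $\theta=\Sigma\times\partial\tri$. Choose a tetrahedron $\rho$ of $\Sigma\times[12]$ containing $o$, oriented so as to have coefficient $1$ in $\theta$. Removing the facet $\rho$ leaves an acyclic complex $T$.

\smallskip
\emph{Assembly.} Glue $\Pi\times\tri$ to $T$ by identifying the base point of $\Pi\times\{1\}$ with $o$. From now on we write $z$ for the vertex $(z,1)$, so that $Z$ is a set of vertices of color $1$. For each $z$, attach at $o$ a new bouquet $\Pi'_z$ of $q-1$ tetrahedron boundaries, and add the cone $z*\Pi'_z$. Identify $H_2(\Pi'_z)$ with $M'/\ZZ\nu_z$ by omitting a basis vector that occurs in $\nu_z$. Write $[\nu]_z$ for the cycle corresponding to $\nu\in M'$. Finally, for each basis vector $\nu$ of $M'$, attach a $3$-cell $e_\nu$ along $\sum_z[\nu]_z-a(\nu)\partial\rho$.

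All vertices added in the last paragraph receive color $1$. Call the result $G_0$. It contains the $3$-cycles
\[
\hat\nu=\sum_z z*[\nu]_z+a(\nu)(\theta-\rho)-e_\nu .
\]
We extend $\mu\mapsto\hat\mu$ and $\nu\mapsto\hat\nu$ linearly, and take all homology with coefficients in $k$.

\begin{lemma}\label{lem:G0}
The complex $G_0$ has the following properties.
\begin{enumerate}
\item Its faces have at most $5$ vertices, and its irrelevant faces at most $4$. No face contains two elements of $Z$.
\item Its reduced homology is $M_k$ in degree $2$, represented by the $\hat\mu\times\{2\}$, and $M'_k$ in degree $3$, represented by the $\hat\nu$.
\item The link of $z\in Z$ has the homology of $\Pi'_z$. In particular it is connected.
\item The relative $4$-cycles of $(G_0,G_0^\irr)$ are the chains $\hat\mu\times\tri$, so $H_4(G_0,G_0^\irr)=M_k$. The class of $L\times\tri$ in $H_3(G_0,G_0^\irr)$ is nonzero, and its boundary is homologous to $\pm\Sigma\times\{2\}$ in $G_0^\irr$.
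\item The cycle $\hat\nu$ lies in $G_0^\irr$. Its part on faces with color set $\{2,3\}$ is $a(\nu)\,\Sigma\times[23]$, and its part on faces containing $z$ is $z*[\nu]_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (5) hold by construction. For (2), note that $T$ is acyclic and each cone $z*\Pi_z'$ meets the earlier complex in the edge $\{o,z\}$. So before the $3$-cells are attached the homology is that of $\Pi$, and these cells are attached along boundaries. For (3), the link of $z$ in $\Pi\times\tri$ is acyclic, because the local homology of $\tri$ at a vertex vanishes. It meets $\Pi'_z$ only in $o$. For (4), the relative chain complex is that of $(\Pi\sqcup L\sqcup\{o\})\times(\tri,\partial\tri)$. Moreover $L\times\partial\tri$ is homologous to $\pm\Sigma\times\{1\}$ in $G_0^\irr$, and $\Sigma\times([13]-[23])$ is a homology from $\Sigma\times\{1\}$ to $\Sigma\times\{2\}$.
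\end{proof}

\subsection{Anchoring the irrelevant faces}
Much of the bilinear problem is stored in irrelevant faces of $G_0$, which the scheme $Y_{G_0}$ does not see. We make them visible as follows.

Let $\sigma$ be a nonempty irrelevant face of $G_0$ other than a vertex in $Z$. Form $\bar\sigma$ by adding to $\sigma$ one new vertex of each missing color, with different new vertices for different $\sigma$. For relevant $\sigma$, put $\bar\sigma=\sigma$. Define $G$ by adding to $G_0$ first all the simplices $\bar\sigma$, and then the simplices $\bar\sigma\cup\bar\tau$, where $\sigma$ is irrelevant as above and $\tau=\sigma\sqcup\{v\}\in G_0$.

A face of $\bar\sigma\cup\bar\tau$ that lies in neither $\bar\sigma$ nor $\bar\tau$ determines the pair $(\sigma,\tau)$. Therefore
\begin{equation}\label{eq:attach}
\text{$\bar\sigma$ is attached along $\sigma$, and $\bar\sigma\cup\bar\tau$ along the two simplices $\bar\sigma$ and $\bar\tau$, which meet in $\sigma$.}
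\end{equation}
Thus each new simplex is attached along a contractible subcomplex. The same is true in the link of any $z\in Z$, because $\sigma\ne\{z\}$. Hence \emph{the inclusion $G_0\subseteq G$ induces isomorphisms on homology and on the homology of the link of each $z\in Z$}. No face of $G$ contains two elements of $Z$.

\subsection{Expansion}
Let $V'$ be the vertex set of $G$. Let $\pi\colon\widetilde V\to V'$ have one point over each element of $Z$ and six points over every other vertex, and color $\widetilde V$ by means of $\pi$. Put
\[
\widetilde G=\{\sigma\subseteq\widetilde V\mid\pi(\sigma)\in G\},\qquad \Delta=\{\sigma\in\widetilde G\mid|\sigma|\le6\}.
\]
A section of $\pi$ gives inclusions $G\subseteq\widetilde G$ and $G_0\subseteq\Delta$. All of these complexes have bounded dimension and are constructed in polynomial time. The set $V$ of variables of $X$ may be any colored set containing $\widetilde V$.

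For a bounded complex $K$ of squarefree modules on $V'$, define $(\pi^*K)_\sigma=K_{\pi(\sigma)}$. This is the squarefree case of the expansion functor of \cite{BH}, and $\pi^*k[G]=k[\widetilde G]$.

\begin{lemma}\label{lem:expand}
If $\sigma$ is not a union of fibers of $\pi$, then $H^i_\sigma(\pi^*K)=0$ for all $i$. Otherwise
\[
H^i_\sigma(\pi^*K)\cong H^{i-|\sigma|+|\pi\sigma|}_{\pi\sigma}(K).
\]
For $\sigma=\varnothing$, the isomorphism is restriction to the section.
\end{lemma}
\begin{proof}
Filter \eqref{eq:local} by $|\pi\tau|$. The graded piece with $\pi\tau=\tau'$ is $K_{\tau'}$ tensored with one factor for each $v\in\tau'$. This factor is the cochain complex on the nonempty subsets of $\pi^{-1}(v)$ that contain $\sigma\cap\pi^{-1}(v)$. It is exact if that intersection is nonempty and proper. It is one-dimensional if the intersection is the whole fiber. If the intersection is empty, restriction to the chosen point of the fiber is a quasi-isomorphism.

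This proves the first claim. When $\sigma$ is a union of fibers, it shows that we may project onto the summands with $\tau$ contained in the union of $\sigma$ and the section. This quotient is the complex \eqref{eq:local} for $K$ and $\pi\sigma$, shifted as stated.
\end{proof}

Every facet of $G$ has a vertex outside $Z$, so $\Delta$ is pure of dimension $5$ and $Y_\Delta$ has pure dimension $3$. A relevant union of fibers has at least six elements. Hence $H^i_\sigma(k[\Delta])=H^i_\sigma(k[\widetilde G])=0$ for $\sigma$ relevant and $i<6$. This says that $Y_\Delta$ is Cohen--Macaulay, of codimension $N-6$. The rest of Theorem~\ref{thm:main} is Propositions~\ref{prop:suff} and~\ref{prop:nec}.

\section{Short virtual resolutions from solutions}\label{sec:sufficiency}

In this section we prove the following.

\begin{prop}\label{prop:suff}
If the bilinear problem has a solution over $k$, then $\Delta$ is virtually Cohen--Macaulay over $k$.
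\end{prop}

The method is to adjoin formal irrelevant cells whose boundaries have coefficients in $k$. For a set $I$ of one or two colors, let $W_I$ be the set of vertices in $V'\setminus Z$ with color in $I$. Each $W_I$ has at least five elements.

\begin{definition}
An \emph{enlargement} of $G_0$ or of $G$ is a chain complex $C$ with a basis of \emph{cells} $e$, each having a \emph{carrier} $\tau(e)\subseteq V'$, built as follows. A chain is \emph{carried by} $\tau$ if the carriers of all its cells lie in $\tau$. Start with the augmented simplicial chain complex, in which each face is its own carrier. Then repeatedly adjoin a cell $e$ with $0\le\deg e\le4$, whose carrier is either $W_I$, or $W_I\cup\{z\}$ with $1\in I$ and $z\in Z$. Its boundary may be any cycle carried by $\tau(e)$.

For $\sigma\subseteq V'$, let $C^\sigma$ be the quotient of $C$ by the cells whose carriers do not contain $\sigma$. We write $C^z$ for $C^{\{z\}}$.
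\end{definition}

\begin{lemma}\label{lem:enlarge}
If $G_0$ has an enlargement $C$ such that $C$ and all the $C^z$, $z\in Z$, are exact, then $\Delta$ is virtually Cohen--Macaulay.
\end{lemma}
\begin{proof}
By the remark after \eqref{eq:attach}, adjoining the same cells to $G$ gives an enlargement of $G$ with the same properties. We call it $C$. No carrier contains two elements of $Z$, so $C^\sigma$ is exact for every $\sigma\subseteq Z$.

Over the polynomial ring on $V'$, form the complex $\cD$ with a summand $k[\tau(e)]$ in degree $-\deg e-1$ for each cell $e$. Its differential is that of $C$, composed with the natural surjections. Then $\cD_\sigma$ is a shift of $C^\sigma$, and the faces of $G$ span the subcomplex $\bD k[G]$. Put $K=\bD\cD$. We obtain a map $K\to k[G]$, which is a quasi-isomorphism at every relevant set because the new carriers are irrelevant.

The complex $K$ is an iterated extension of the objects $k[\tau(e)](-\tau(e))[\,|\tau(e)|-\deg e-1\,]$. Since $|\tau(e)|\ge\deg e+1$, we have $H^{>0}(K)=0$. Also $H^i_\sigma(K)\cong H_{i-1}(C^\sigma)^*$. This vanishes for all $i$ if $\sigma\subseteq Z$, and for $i\le0$ if $\sigma\neq\varnothing$. Lemma~\ref{lem:expand} now gives $\depth\pi^*K\ge6$. Regard $\pi^*K$ as a complex of $S$-modules on which unused variables act as zero. This does not change its depth.

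Let $Q\subseteq k[\widetilde G]$ be the ideal generated by the relevant faces with at least $7$ vertices. By \eqref{eq:local}, $\depth Q\ge7$. The minimal free resolution of $Q$ involves only modules $S(-\sigma)$ with $\sigma$ relevant, so the inclusion of $Q$ lifts along $\pi^*K\to k[\widetilde G]$ in the derived category. The cone of the lift has depth at least $6$, has no cohomology in positive degrees, and sheafifies to $(k[\widetilde G]/Q)^\sim=\cO_{Y_\Delta}$. By \eqref{eq:AB} it gives a virtual resolution of length $N-6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Let $(t,y)$ be a solution. We construct an enlargement as in Lemma~\ref{lem:enlarge}.

Suppose that a chain $\gamma$ is carried by $\tau$ and that $\partial\gamma$ is carried by $\tau'\subseteq\tau$. To \emph{push $\gamma$ from $\tau$ to $\tau'$} means to adjoin a cell $e$ with carrier $\tau'$ and $\partial e=\partial\gamma$, and a cell $e'$ with carrier $\tau$ and $\partial e'=\gamma-e$. This does not change the homology of $C$. If $\tau=\tau'\sqcup\{z\}$, it adds to $C^z$ a single cell with boundary $\gamma$.

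\emph{Step 1: making $C^z$ exact.} By Lemma~\ref{lem:G0}(3), the homology of $C^z$ has as a basis the chains $z*s$, where $s$ runs over the spheres of $\Pi'_z$. Let $\delta$ be the $2$-chain $z*\Pi_z$ of $\Pi$. Push $\delta\times\{1\}$ from $W_1\cup\{z\}$ to $W_1$, creating cells $e$ and $e'$. For $i=2,3$, the chain
\[
\eta_i=\delta\times[1i]+e'
\]
is carried by $W_{1i}\cup\{z\}$, and its boundary $\Pi_z\times[1i]+\delta\times\{i\}-e$ is carried by $W_{1i}$. In $C^z$ we have $\delta\times\partial\tri=\eta_2-\eta_3$, and this is the boundary of $\delta\times\tri$.

Push $\eta_3$ to $W_{13}$. The two cells added to $C^z$ so far cancel, so its homology is unchanged, and $\eta_2$ and $\eta_3$ are now boundaries in $C^z$. Since $m_z(t\nu_z)=0$, the functional $m_z\circ t$ descends to a functional $t_z$ on $H_2(\Pi'_z)$. For each sphere $s$, push $z*s-t_z(s)\eta_2$ from $W_{12}\cup\{z\}$ to $W_{12}$. This makes $C^z$ exact. Do the same for every $z$. All later carriers will avoid $Z$.

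\emph{Step 2: removing $H_2(C)$.} For each basis vector $\mu$ of $M$, adjoin a cell $c_\mu$ with carrier $W_2$ and
\[
\partial c_\mu=(y(\mu)\Sigma-\hat\mu)\times\{2\}.
\]
Extend $\mu\mapsto c_\mu$ linearly. The cycle $\Sigma\times\{2\}$ bounds in $T$. By Lemma~\ref{lem:G0}(2), the only remaining homology is $H_3(C)=M'_k$.

\emph{Step 3: removing $H_3(C)$.} Let $\nu$ be a basis vector of $M'$. The cycle $\zeta=\hat\nu-\widehat{t\nu}\times\partial\tri$ is homologous to $\hat\nu$. Its image in $C^z$ is
\[
z*[\nu]_z-m_z(t\nu)(\eta_2-\eta_3),
\]
which is the boundary in $C^z$ of a combination of the $4$-cells from Step~1. Subtract from $\zeta$ the boundaries in $C$ of these combinations, for all $z$. By Lemma~\ref{lem:G0}(5), the result has the form $\gamma_{23}+\gamma_{12}+\gamma_{13}$, where $\gamma_I$ is carried by $W_I$ and
\[
\gamma_{23}=\beta\times[23],\qquad\beta=a(\nu)\Sigma-\widehat{t\nu}.
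\]
Because $y\circ t=a$, we have $\partial c_{t\nu}=\beta\times\{2\}$. Hence $\partial(\gamma_{23}+c_{t\nu})=\beta\times\{3\}$ is carried by $W_3$. The chain $\partial(\gamma_{12}-c_{t\nu})=-\beta\times\{3\}-\partial\gamma_{13}$ is carried by both $W_{12}$ and $W_{13}$, and so by $W_1$.

Push $\gamma_{23}+c_{t\nu}$ to $W_3$ and $\gamma_{12}-c_{t\nu}$ to $W_1$. Now $\hat\nu$ is homologous to a cycle carried by $W_{13}$, and we adjoin a $4$-cell bounding that cycle. After this is done for every $\nu$, the complex $C$ is exact.
\end{proof}

\section{Solutions from short virtual resolutions}\label{sec:necessity}

We now complete the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:nec}
If $\Delta$ is virtually Cohen--Macaulay over $k$, then the bilinear problem has a solution over $k$.
\end{prop}

The given resolution need not be finely graded, and it may have irrelevant homology, as in \cite{SY}. We compare it with $G_0$ through \v Cech complexes. For a module $E$, let
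\[
\Ch(E)=\bigoplus_{\varnothing\ne\sigma\subseteq V}E_{x^\sigma},
\]
with the summand for $\sigma$ in degree $|\sigma|-1$. Let $\Ch^z(E)$ be the quotient complex on the sets $\sigma\not\ni z$. For complexes we take total complexes. A subscript $0$ denotes degree zero in the $\ZZ^3$-grading. We write $A-z$ for the deletion of $z$ from a simplicial complex $A$, and $\Gamma$ for the finely graded module $\Gamma_*\cO_{Y_\Delta}$.

\begin{lemma}\label{lem:compare}
Let $J=k[\Delta]_{\ge(b,b,b)}$ with $b\ge1$.
\begin{enumerate}
\item The fine degree zero parts of $\Ch(J)$ and $\Ch^z(J)$ are $C^*(\Delta,\Delta^\irr)$ and $C^*(\Delta-z,\Delta^\irr-z)$. All the cohomology of $\Ch(J)_0$ lies in fine degree zero.
\item The restriction $H^i(\Delta,\Delta^\irr)\to H^i(G_0,G_0^\irr)$ is surjective for $i=3$ and bijective for $i=4$. The same holds after deleting any $z\in Z$.
\item There is a chain map $\varepsilon\colon\Ch(\Gamma)_0\to C^*(G_0)$ that respects the decompositions indexed by $\sigma$. On $\Ch(J)_0$ it is the projection to fine degree zero followed by restriction to $C^*(G_0,G_0^\irr)$.
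\end{enumerate}
\end{lemma}
\begin{proof}
(1) The space $J(\sigma)$ is $k$ for relevant $\sigma\in\Delta$ and is zero otherwise, which gives the first claim. The second holds for every colored complex. By Mayer--Vietoris, it suffices to check it for a simplex $\tau$ with color classes $\tau_1,\tau_2,\tau_3$, where $J=\bigotimes_i k[\tau_i]_{\ge b}$. Since $J_0=0$, the complex $\Ch(J)_0$ computes, up to shift, the tensor product of the degree zero local cohomologies of the three factors. Each of these is either zero or a copy of $k$ in fine degree zero.

(2) For $i\le4$ we may replace $\Delta$ by $\widetilde G$. We may then replace $\widetilde G$ by $G$, by Lemma~\ref{lem:expand} applied to the ideal of relevant faces. The cochain complex on the relevant faces of a single simplex is a tensor product over the three colors, and it has cohomology only in degree $2$. In \eqref{eq:attach}, the simplices $\bar\sigma$ and $\bar\tau$ share no relevant face. So the kernel of $C^*(G,G^\irr)\to C^*(G_0,G_0^\irr)$ has a filtration whose pieces have cohomology only in degrees $2$ and $3$. The argument is unchanged by deleting $z$.

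(3) First project to fine degree zero. For relevant $\tau\in\Delta$ we have $\Gamma(\tau)=k$, and the localization maps between these spaces are identities. We need maps $\varepsilon_\sigma\colon\Gamma(\sigma)\to k$, for nonempty $\sigma\in G_0$, that are compatible with localization. If $\sigma$ is not a vertex in $Z$, then $\bar\sigma\in\Delta$ by Lemma~\ref{lem:G0}(1), and we use $\Gamma(\sigma)\to\Gamma(\bar\sigma)=k$.

To check compatibility, let $\tau=\sigma\sqcup\{v\}\in G_0$ with $\sigma$ irrelevant. Then $|\bar\sigma|\le5$: either $\sigma$ has two colors and $|\sigma|\le4$, or $\tau$ is irrelevant and $|\sigma|\le3$. Replace the vertices of $\bar\sigma\setminus\sigma$, one at a time, by vertices of $\bar\tau$ of the same colors. This gives a sequence of relevant faces containing $\sigma$ that ends inside $\bar\tau$. Consecutive terms lie in a common face of $\Delta$. Hence $\varepsilon_\sigma$ factors through $\varepsilon_\tau$.

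Finally, define $\varepsilon_{\{z\}}$ by way of any larger face of $G_0$. The choice does not matter, because the link of $z$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Let $F$ be a virtual resolution of $\cO_{Y_\Delta}$ in degrees $6-N,\dots,0$. It comes with a chain map $F\to\Gamma$. For $b\gg0$ we have $\Gamma_{\ge(b,b,b)}=J$, and the termwise truncation $F'=F_{\ge(b,b,b)}$ maps quasi-isomorphically to $J$. Put $F''=F/F'$. Then $F''_{x^\sigma}=0$ for relevant $\sigma$, and $\varepsilon$ gives a map of short exact sequences
\[
\begin{array}{ccccccccc}
0&\to&\Ch(F')_0&\to&\Ch(F)_0&\to&\Ch(F'')_0&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&C^*(G_0,G_0^\irr)&\to&C^*(G_0)&\to&C^*(G_0^\irr)&\to&0.
\end{array}
\]
There is a compatible diagram for $\Ch^z$ and $G_0-z$. Put $\cH^i=H^i(\Ch(F''))_0$. Through the right vertical map, a class $w\in\cH^i$ pairs with any $i$-cycle $\beta$ of $G_0^\irr$, and we write $\langle w,\beta\rangle$ for the result.

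The complex $\Ch(S)$ has cohomology only in degrees $0$ and $N-1$, and $\Ch^z(S)$ only in degrees $0$ and $N-2$. The length of $F$ therefore gives
\begin{equation}\label{eq:vanish}
H^i(\Ch(F))=0\ \text{ for }1\le i\le4,\qquad H^3(\Ch^z(F))=0 .
\end{equation}
By Lemma~\ref{lem:compare}(1), the connecting map $\cH^i\to H^{i+1}(\Delta,\Delta^\irr)$ is then bijective for $i=2,3$. With Lemmas~\ref{lem:compare}(2) and~\ref{lem:G0}(4), this has two consequences.
\begin{enumerate}
\item[(i)] For each $m\in M_k^*$ there is a unique $w_m\in\cH^3$ with $\langle w_m,\hat\mu\times\partial\tri\rangle=m(\mu)$ for all $\mu$.
\item[(ii)] There is a class $w\in\cH^2$ with $\langle w,\Sigma\times\{2\}\rangle=1$.
\end{enumerate}
Define $t\colon M'_k\to M_k$ and $y\in M_k^*$ by
\[
m(t\nu)=\langle w_m,\hat\nu\rangle\ \text{ for all }m\in M_k^*,\qquad y(\mu)=\langle w,\hat\mu\times\{2\}\rangle .
\]
We show that $(t,y)$ is a solution.

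\emph{The linear equations.} A relative cycle $\hat\mu\times\tri$ that avoids $z$ has $m_z(\mu)=0$. So the class $m_z\in H^4(G_0,G_0^\irr)$ restricts to zero on $(G_0-z,G_0^\irr-z)$. By Lemma~\ref{lem:compare}(1) and (2), the image of $w_{m_z}$ in $H^4(\Ch(F'))$ therefore restricts to zero in $H^4(\Ch^z(F'))$. By \eqref{eq:vanish}, the connecting map $H^3(\Ch^z(F''))\to H^4(\Ch^z(F'))$ is injective. Hence $w_{m_z}$ restricts to zero in $H^3(\Ch^z(F''))$, and it pairs to zero with every cycle of $G_0^\irr-z$. Since $[\nu_z]_z=0$, the cycle $\hat\nu_z$ avoids $z$. Thus $m_z(t\nu_z)=0$.

\emph{The quadratic equations.} Decompose $\Ch(F'')$ and $C^*(G_0^\irr)$ according to the color set of $\sigma$. Only sets of one or two colors occur, and the differential $d$ never removes a color. Let $u$ be the component of $d$ from color set $\{2\}$ to color set $\{2,3\}$, extended by zero. Then $du+ud$ is the corresponding component of $d^2$, so it vanishes. Hence $u$ acts on cohomology, and it commutes with $\varepsilon$.

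Suppose that $\zeta$ is a $3$-cycle of $G_0^\irr$ whose part with color set $\{2,3\}$ is $\beta\times[23]$, for a $2$-cycle $\beta$. Since $\partial(\beta\times[23])=\beta\times\{3\}-\beta\times\{2\}$, we have
\[
\langle -uw,\zeta\rangle=\langle w,\beta\times\{2\}\rangle .
\]
Taking $\zeta=\hat\mu\times\partial\tri$ and using the uniqueness in (i) gives $-uw=w_y$. Taking $\zeta=\hat\nu$ and using Lemma~\ref{lem:G0}(5) gives
\[
y(t\nu)=\langle w_y,\hat\nu\rangle=a(\nu)\langle w,\Sigma\times\{2\}\rangle=a(\nu).\qedhere
\]
\end{proof}

\section{A linear criterion for products of two projective spaces}\label{sec:two}

This section proves Theorem~C. The first part holds on any smooth projective toric variety. It is modeled on the classical fact that a finitely generated module $P$ is projective exactly when the identity lies in the image of $P^*\otimes P\to\End(P)$.

\begin{prop}\label{prop:tor}
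For a Cohen--Macaulay sheaf $\cF$ of pure codimension $c$, the following are equivalent.
\begin{enumerate}
\item $\cF$ is a direct summand of a sheaf with a virtual resolution of length at most $c$.
\item The identity lies in the image of $\Phi_\cF$.
\item There is a bounded complex $A$ of finitely generated graded free modules in degrees $\ge-c$, with a chain map $A\to\Gamma_*\cF$ that sheafifies to a quasi-isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (1), and let $F$ be the resolution. The projection onto $\cF$ and the inclusion of $\cF$ give chain maps $F\to\Gamma_*\cF$ and $F^*[c]\to\Gamma_*\cF^\dagger$. The class $\mathrm{id}_F\in H^{-c}(F^*[c]\otimes F)$ maps to an element of $\Tor_c$ whose image under $\Phi_\cF$ is the identity.

Assume (2). The class in question comes from $\Tor_c(E,\Gamma_*\cF)$ for some finitely generated $E\subseteq\Gamma_*\cF^\dagger$ with $\widetilde E=\cF^\dagger$. Let $P$ be the minimal free resolution of $E$, and put $A=P^*[c]$. Then $\widetilde A\simeq\cF$, and $\Tor_c(E,\Gamma_*\cF)=H^0\Hom(A,\Gamma_*\cF)$. Our class is the chain map required in (3).

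Assume (3). The complex $A^{-c}\to\dots\to A^0$ is a virtual resolution of the cokernel of $\widetilde A^{-1}\to\widetilde A^0$. This cokernel contains $H^0(\widetilde A)\cong\cF$, and the chain map is a retraction onto it.
\end{proof}

Now let $X=\PP^{n_1}\times\PP^{n_2}$, with color classes $V_1$ and $V_2$. Suppose that $Y=Y_\Delta$ is Cohen--Macaulay of pure dimension $d$. This is necessary for $\Delta$ to be virtually Cohen--Macaulay, and it is tested by Reisner's condition on the links of relevant faces. We may assume that all facets of $\Delta$ are relevant, so that they have $D=d+2$ vertices. Put $\omega=H^{-D}(\bD k[\Delta])$, and define squarefree modules
\[
E_\sigma=\varprojlim_\tau k[\Delta]_\tau,\qquad\Omega_\sigma=\varprojlim_\tau\omega_\tau,
\]
where $\tau$ runs over the relevant sets containing $\sigma$. A squarefree module that agrees with $k[\Delta]$ on relevant sets maps naturally to $E$, and likewise for $\omega$ and $\Omega$. Since $Y$ is Cohen--Macaulay, both $E$ and $\bD(\Omega[D])$ agree with $k[\Delta]$ on relevant sets.

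\begin{theorem}\label{thm:two}
If $d\ne n_1,n_2$, the following are equivalent.
\begin{enumerate}
\item $\Delta$ is virtually Cohen--Macaulay.
\item The identity lies in the image of $\Phi_{\cO_Y}$.
\item Some morphism $\bD(\Omega[D])\to E$ in the derived category is the identity on relevant sets.
\end{enumerate}
Condition (3) is the solvability of a system of linear equations over the prime field. For fixed $d$, this system can be written down in polynomial time.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:tor} shows that (1) implies (2). Assume (2). The identity has fine degree zero, so the complex and the map in Proposition~\ref{prop:tor}(3) may be taken finely graded. Applying the functor $(-)(\sigma)$ gives a squarefree complex $A$ of depth at least $D$, with a map $A\to E$ that is a quasi-isomorphism on relevant sets. The cohomology of $\bD A$ lies in degrees $\le-D$, so we get $\bD A\to H^{-D}(\bD A)[D]\to\Omega[D]$. Dualizing and composing with $A\to E$ gives (3).

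Assume (3), and put $A=\bD(\Omega[D])$, which has depth at least $D$. Let $K\subseteq A$ and $E^+\subseteq E$ be obtained by replacing the component at $\varnothing$ with zero. Then:
\begin{enumerate}
\item[(a)] $H^i_\sigma(K)=0$ for $\sigma\ne\varnothing$ and $i<D$;
\item[(b)] $H^i_\varnothing(K)\to H^i_\varnothing(E^+)$ is zero for $2\le i<D$.
\end{enumerate}
Property (b) holds because $H^{i-1}(A_\varnothing)\to H^i_\varnothing(K)$ is onto, while $H^{i-1}(E_\varnothing)=0$. Every nonempty irrelevant set lies in exactly one of $V_1$ and $V_2$. So there is a triangle
\[
C_1\oplus C_2\to K\to E^+,
\]
where $C_j$ is a complex of squarefree $k[V_j]$-modules vanishing at $\varnothing$. We modify $K$ by mapping cones that do not change its sheafification.

\emph{Step 1: removing $H^{>0}(K)$.} For each $j$ we choose a map $P\to C_j$, and replace $K$ and $C_j$ by the cones of $P\to K$ and $P\to C_j$. Properties (a) and (b) persist if $H^i_\sigma(K)$ surjects onto $H^i_\sigma$ of the cone for $i<D$. By hypothesis, $|V_j|\ne D-1$.

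If $|V_j|\ge D$, replace $C_j$ by its minimal free resolution over $k[V_j]$, and let $P$ be the part in degrees $\ge1$. Then $\depth P\ge D+1$, which suffices.

If $|V_j|\le D-2$, take $P=C_j$. It suffices to show that $C_j\to K$ splits. Let $p$ be minimal with $H^p(C_j)\ne0$, and let $\sigma$ be maximal with $H^p(C_j)_\sigma\ne0$. The middle term of the exact sequence
\[
H^{p+|\sigma|-1}_\sigma(E)\to H^{p+|\sigma|}_\sigma(C_j)\to H^{p+|\sigma|}_\sigma(K)
\]
is nonzero. If $p\le1$, the right term vanishes by (a), and the left term vanishes because $E_\sigma$ injects into $\bigoplus_{v\notin\sigma}E_{\sigma\cup v}$. So $p\ge2$. The canonical truncations of $K$ and $C_1\oplus C_2$ to degrees $\ge2$ are isomorphic, and this gives a retraction $K\to C_j$.

After this step, $C_1$, $C_2$, and hence $K$ have no cohomology in positive degrees. Moreover $C_j=0$ unless $|V_j|\ge D$.

\emph{Step 2: removing $H^i_\varnothing(K)$ for $2\le i<D$.} By (b), each of these spaces has a basis in which every element lifts to $H^i_\varnothing(C_1)$ or to $H^i_\varnothing(C_2)$. Represent $C_j$ by a complex in degrees $\le0$. A lift is then a chain map $\operatorname{Kos}[-i]\to C_j$, where $\operatorname{Kos}$ is the Koszul resolution of $k$ over $k[V_j]$. It vanishes on the subcomplex $P'$ in degrees $\ge2$, so it factors through $P=\operatorname{Kos}[-i]/P'$.

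The terms of $P'$ are sums of modules $k[V_j](-\tau)$ with $\tau\ne V_j$. Hence $H^*_\varnothing(P')=0$ and $\depth P'\ge D+2$. It follows that $H^*_\varnothing(P)$ is $k$, in degree $i$, and that $H^h_\sigma(P)=0$ for $\sigma\ne\varnothing$ and $h\le D$. Replace $K$ by the cone of the sum of all these maps $P\to K$. Property (a) persists, and now $H^i_\varnothing(K)=0$ for $2\le i<D$. We still have $H^{>0}(K)=0$, because each $P$ lies in degrees $\le1$.

\emph{Step 3.} Take the cone of a sum of maps $k[-i]\to K$ forming bases of $H^i_\varnothing(K)$ for all $i\le1$. The result has depth at least $D$, has no cohomology in positive degrees, and sheafifies to $\cO_Y$. By \eqref{eq:AB}, this proves (1).

For the last assertion, morphisms $A\to E$ are computed by the standard complex with terms
\[
\prod_{\sigma_0\subsetneq\dots\subsetneq\sigma_p}\Hom_k(A_{\sigma_0},E_{\sigma_p}).
\]
Only chains of faces of $\Delta$ contribute, so it has polynomial size for fixed $d$. Condition (3) asks for a $0$-cocycle that induces the scalar $1$ at each facet.
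\end{proof}

\section{Contrasts with the usual Cohen--Macaulay property}\label{sec:consequences}

\begin{proof}[Proof of Corollary~B]
Boolean satisfiability is expressed over every field by the equations $\xi_i^2=\xi_i$, together with one product of factors $\xi_i$ and $1-\xi_i$ for each clause. Thus (1) follows from Theorem~A. For (2), use the equation $\xi^2+1=0$, and the equation $p_1\cdots p_s=0$ for the given primes $p_i$.

For (3), start with any bilinear problem, with complexes $G_0$, $G$, and $\Delta$. Let $\Sigma'$ be the boundary of a tetrahedron on new vertices. Expanding $G\sqcup(\Sigma'\times\tri)$ and taking the $5$-skeleton gives a complex $\Delta\sqcup\Delta'$.

We apply Section~\ref{sec:sufficiency} to $G_0\sqcup(\Sigma'\times\tri)$. First adjoin a $1$-cell with carrier $W_1$ joining the two components. Then replace $M$ by $M\oplus\ZZ$, with the new basis vector represented by the cycle $\Sigma'$ and with each $m_z$ extended by zero. The proofs in Section~\ref{sec:sufficiency} apply without change. The enlarged problem has the solution $t=(0,a)$, $y=(0,1)$, so $\Delta\sqcup\Delta'$ is virtually Cohen--Macaulay over every field. If the original problem has no solution in any field, Theorem~\ref{thm:main} shows that $\Delta$ is never virtually Cohen--Macaulay on the same ambient space.
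\end{proof}

\begin{example}
The smallest unsolvable problem has $M=0$, $M'=\ZZ$, $Z=\varnothing$, and $a=1$. Here a short virtual resolution would give $\cH^3=0$ and, at the same time, a class $uw\in\cH^3$ with $\langle uw,\hat\nu\rangle=-1$. By the preceding proof, $\cO_{Y_\Delta}$ is nevertheless a summand of a virtually Cohen--Macaulay sheaf, so it satisfies the Tor criterion of Proposition~\ref{prop:tor}. Hence Theorem~\ref{thm:two} does not extend to three factors.
\end{example}

\begin{remark}
Universality holds for every number $r\ge3$ of factors. Indeed, $Y\times\PP^m$ is virtually Cohen--Macaulay in $X\times\PP^m$ if and only if $Y$ is in $X$, as one sees by pulling back a resolution or restricting it to a fiber. Our results do not settle the case of Stanley--Reisner surfaces in three or more factors, or the case $d\in\{n_1,n_2\}$ in two factors.
\end{remark}

\begin{thebibliography}{KLMXY}

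\bibitem[BH]{BH} S.~Bayati and J.~Herzog, \emph{Expansions of monomial ideals and multigraded modules}, Rocky Mountain J. Math. \textbf{44} (2014), 1781--1804.

\bibitem[BES]{BES} C.~Berkesch, D.~Erman, and G.~G.~Smith, \emph{Virtual resolutions for a product of projective spaces}, Algebr. Geom. \textbf{7} (2020), 460--481.

\bibitem[BKLY]{BKLY} C.~Berkesch, P.~Klein, M.~C.~Loper, and J.~Yang, \emph{Homological and combinatorial aspects of virtually Cohen--Macaulay sheaves}, Trans. London Math. Soc. \textbf{8} (2021); arXiv:2012.14047.

\bibitem[BE]{BE} M.~K.~Brown and D.~Erman, \emph{A short proof of the Hanlon--Hicks--Lazarev Theorem}, arXiv:2303.14319.

\bibitem[FH]{FH} D.~Favero and J.~Huang, \emph{Rouquier dimension is Krull dimension for normal toric varieties}, arXiv:2302.09158.

\bibitem[HHL]{HHL} A.~Hanlon, J.~Hicks, and O.~Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, arXiv:2303.03763.

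\bibitem[KLMXY]{KLMXY} N.~Kenshur, F.~Lin, S.~McNally, Z.~Xu, and T.~Yu, \emph{On virtually Cohen--Macaulay simplicial complexes}, arXiv:2007.09443.

\bibitem[Mn]{Mne} N.~E.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

\bibitem[Re]{Rei} G.~A.~Reisner, \emph{Cohen--Macaulay quotients of polynomial rings}, Adv. Math. \textbf{21} (1976), 30--49.

\bibitem[SY]{SY} E.~N.~Stucky and J.~Yang, \emph{Subdividing simplicial virtual resolutions with homology}, arXiv:2601.18755.

\bibitem[Va]{Vak} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem[VY]{VY} A.~Van Tuyl and J.~Yang, \emph{Conditions for virtually Cohen--Macaulay simplicial complexes}, arXiv:2311.17806.

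\bibitem[Ya]{Yan} K.~Yanagawa, \emph{Derived category of squarefree modules and local cohomology with monomial ideal support}, J. Math. Soc. Japan \textbf{56} (2004), 289--308; arXiv:math/0303110.

\end{thebibliography}

\end{document}
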